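\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,enumitem}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\CP}{\mathbb C\mathbb P^1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Semigroups of rational functions]{Semigroups of rational functions: Orbit intersections and finite automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_1$ and $S_2$ be semigroups generated by finitely many complex rational functions of degree at least two. Suppose that one of them contains no Latt\`es map and no function conjugate to $z^{\pm n}$ or $\pm T_n$. We show that $S_1$ and $S_2$ have orbits with infinite intersection if and only if some of their elements satisfy an explicit system of functional equations. More generally, we prove a non-commutative form of the dynamical Mordell--Lang conjecture for curves in $(\CP)^n$: the words in the generators that send a given point to a given curve are recognized by a finite automaton. The proofs rest on a description of the components of genus zero or one of the curves $U(x)-V(y)=0$, where $U$ and $V$ are arbitrary compositions of rational functions of bounded degree.
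\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be a finite set of complex rational functions of degree at least two, and let $S=\langle \cA\rangle$ be the set of all their compositions, the identity being included as the empty composition. In what follows, a \emph{semigroup} always means a semigroup of this form. The orbit of a point $z\in\CP$ is the set $S(z)=\{U(z): U\in S\}$. This paper is concerned with the following problem: \emph{when can orbits $S_1(z_1)$ and $S_2(z_2)$ of two semigroups have infinitely many common points, and what does the set of these points look like?} We answer both questions under the sole assumption that one of the semigroups contains no \emph{special} function, that is, no Latt\`es map and no function conjugate to $z^{\pm n}$ or $\pm T_n$, $n\geq 2$, where $T_n$ is the Chebyshev polynomial.

Most earlier work deals with cyclic semigroups $\langle A\rangle$ and $\langle B\rangle$. Ghioca, Tucker, and Zieve \cite{gtz}, \cite{gtz2} proved that polynomials having orbits with infinite intersection share an iterate. Pakovich \cite{tame} conjectured the same for rational functions. He proved it when one of the functions is special, and when both are \emph{tame}, which for $A$ means that the diagonal is the only component of $A(x)-A(y)=0$ of genus at most one. The problem is closely tied to the dynamical Mordell--Lang conjecture, according to which the times when an orbit of an endomorphism visits a subvariety form finitely many arithmetic progressions (see \cite{bgt}). For a single map acting coordinatewise on a product of curves, this conjecture is proved in a recent preprint of Zhang \cite{zh} by $p$-adic interpolation of the orbit (see also \cite{xyz}).

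Much less is known when there are several generators. Cabrera and Makienko \cite{cm} related intersections of orbits of individual elements of a semigroup to its amenability, and Mello \cite{mel} extended some results of \cite{gtz} to semigroups of polynomials. Closest to our point of view is a theorem of Hyde and Zieve (see \cite{hy}): over a finitely generated field $K$, the words that send a given point into the image of the $K$-points of a \emph{fixed} cover form a regular language. The idea that regular languages are the non-commutative substitute for arithmetic progressions is theirs. In our problem, however, one has to control the curves $U(x)-V(y)=0$ as $U\in S_1$ and $V\in S_2$ vary simultaneously.

Our first result is a criterion for the existence of orbits with infinite intersection.

\begin{theorem}\label{t1}
Let $S_1$ and $S_2$ be semigroups, at least one of which contains no special functions. Then the three conditions below are equivalent.
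\begin{enumerate}[label=\arabic*)]
\item The set $S_1(z_1)\cap S_2(z_2)$ is infinite for some $z_1,z_2\in\CP$.
\item For some finitely generated field $K\subset\C$, the cardinalities of the sets $S_1(z_1)\cap S_2(z_2)$, where $z_1,z_2\in\mathbb P^1(K)$, have no finite upper bound.
\item There exist $U,P\in S_1$ and $V,Q\in S_2$, with $P$ and $Q$ of degree at least two, and non-constant rational functions $X,Y,H$ such that
\begin{equation}\label{rel}
U\circ X=V\circ Y,\qquad P\circ X=X\circ H,\qquad Q\circ Y=Y\circ H.
\end{equation}
\end{enumerate}
\end{theorem}

If $S_2$ is cyclic, then $Q$ commutes with $V$, and \eqref{rel} yields $Q\circ U=U\circ P$. If $S_1$ is cyclic too, this gives $P=Q$. Since special functions are covered by \cite[Theorem 1.6]{tame}, the conjecture of \cite{tame} thus follows from the one-generator case of Theorem \ref{t1}.

The assumption of the theorem cannot be dropped. The orbit of $1$ under each of the semigroups $\langle z^2,2z^2\rangle$ and $\langle z^3,2z^3,4z^3\rangle$ is $\{2^m:m\geq 0\}$, while \eqref{rel} is impossible because it forces $\deg P=\deg Q$. In fact, when both semigroups contain special functions the problem changes its nature. For example, the orbit of $2$ under $\langle z^2\rangle$ has finite intersection with the orbit of $1$ under $\langle z^3,2z^3\rangle$ exactly when all large powers of two have the digit $2$ in their ternary expansion, and this is a well-known question of Erd\H os \cite{er}.

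To describe the intersection itself, we denote by $\cA^*$ the set of words in the alphabet $\cA$, and let the word $A_1A_2\dots A_r$ act as $A_1\circ A_2\circ\dots\circ A_r$. A \emph{finite automaton with $n$ tapes} is a finite directed graph whose edges are labelled by elements of $\cA_1^*\times\dots\times\cA_n^*$, and in which some vertices are marked as initial or terminal. It recognizes the set of tuples obtained by concatenating the labels along paths from initial to terminal vertices. Sets of this kind are called \emph{rational relations}, and for $n=1$ \emph{regular languages} (see \cite{ber}). A regular language in one letter is the same thing as a finite union of arithmetic progressions, a single number counting as a progression.

\begin{theorem}\label{t2}
Let $S_i=\langle\cA_i\rangle$, $1\leq i\leq n$, be semigroups, at least one of which contains no special functions. Let $C\subset(\CP)^n$ be an irreducible curve on which no coordinate is constant. Then for any $z_1,\dots,z_n\in\CP$ the set
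\[
\{(u_1,\dots,u_n)\in\cA_1^*\times\dots\times\cA_n^*\ :\ (u_1(z_1),\dots,u_n(z_n))\in C\}
\]
is a rational relation.
\end{theorem}

We call a map $(A_1,\dots,A_n)$ acting coordinatewise on $(\CP)^n$ \emph{polarized} if $\deg A_1=\dots=\deg A_n\geq2$. For polarized generators one tape is enough, and only Latt\`es maps have to be excluded. In particular, the next theorem applies to polynomials without exceptions. For $n=2$ it covers all proper subvarieties.

\begin{theorem}\label{t3}
Let $\cG$ be a finite set of polarized maps of $(\CP)^n$ such that no composition of elements of $\cG$ has a Latt\`es map among its coordinates. Then for every $z\in(\CP)^n$ and every subvariety $C$ of dimension at most one, the set $\{w\in\cG^*: w(z)\in C\}$ is a regular language.
\end{theorem}

Here too the exception is needed, as a variant of an example from \cite{gtzh} shows. Let $A$ and $B$ be the Latt\`es maps induced by multiplication by $2+i$ and $2-i$ on $(\C/\mathbb Z[i])/\pm1$, and let $z$ be the image of a non-torsion point. A word in $(A,B)$ and $(B,A)$ sends $(z,z)$ to the diagonal if and only if it contains the two letters equally often, and such words do not form a regular language.

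Comparing an orbit with itself, we obtain normal forms for its points and determine its growth. For generic semigroups, precise asymptotics were found by Bell, Hindes, and Zhong \cite{bhz}. Our statement gives only the order of magnitude, but it allows arbitrary relations among the generators.

\begin{theorem}\label{t4}
Let $S=\langle\cA\rangle$ be a semigroup without special functions, and let $z\in\CP$. Then there is a regular language $L\subset\cA^*$ that is mapped bijectively onto $S(z)$ by $u\mapsto u(z)$. If $z$ and $\cA$ are defined over $\overline\Q$ and $h$ is the logarithmic Weil height, then
\[
\#\{p\in S(z):h(p)\leq T\}\asymp T^{\rho}(\log T)^{\kappa},\qquad T\to\infty,
\]
for some real $\rho\geq0$ and some integer $\kappa\geq0$.
\end{theorem}

Taking $z$ transcendental over the coefficients of $\cA$, we see that $S$ itself has a regular language of normal forms. Consequently, $\sum_{U\in S}(\deg U)^{-t}$ is a rational function of the quantities $(\deg A)^{-t}$, $A\in\cA$.

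All these theorems are derived from one geometric result. Let $C\subset(\CP)^2$ be an irreducible curve that is neither vertical nor horizontal. We write $\deg_Cx$ and $\deg_Cy$ for the degrees of the coordinate functions on $C$. Genera of curves and maps between curves always refer to desingularizations. We say that a map is \emph{flat} if it is a covering of an orbifold of zero Euler characteristic (see Section \ref{s2}). Flat maps are quotients of isogenies of $\C^*$ or of elliptic curves.

\begin{theorem}\label{t5}
For every $d\geq2$ there exists $N=N(d)$ with the following property. Let $C_0\subset(\CP)^2$ be an irreducible curve with $1\leq\deg_{C_0}x,\deg_{C_0}y\leq d$, and let
\[
U=A_1\circ\dots\circ A_r,\qquad V=B_1\circ\dots\circ B_s,
\]
where $A_i$, $B_j$ are rational functions of degrees between $2$ and $d$. Let $C$ be an irreducible curve of genus zero or one such that $(U,V)(C)=C_0$. Then either $\min\{\deg_Cx,\deg_Cy\}\leq N$, or there are $k$ and $l$ such that the curve
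\[
C'=(A_{k+1}\circ\dots\circ A_r,\ B_{l+1}\circ\dots\circ B_s)(C)
\]
satisfies $\deg_{C'}x,\deg_{C'}y\leq N$ and the map $C\to C'$ is flat.
\end{theorem}

The genus bounds of \cite{aol} and \cite{tame} apply when one of the functions $U$, $V$ has much larger degree than the other, and they require irreducibility or tameness. Theorem \ref{t5} needs none of this. To prove it, we arrange the curves lying between $C$ and $C_0$ in a rectangular grid. A counting argument locates a large subrectangle whose fiber product is irreducible, and there a theorem of \cite{aol} produces a flat map. We then show that flatness spreads through the grid.

The passage to orbits starts, as in \cite{tame}, from the theorem of Faltings. Combined with Theorem \ref{t5}, it implies that only finitely many curves with infinitely many rational points arise when a curve is pulled back by elements of the semigroups having comparable degrees. These curves, together with finitely many points, are the vertices of our automata. The use of Faltings' theorem confines the method to curves, and we do not treat subvarieties of higher dimension.

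The paper is arranged as follows. Section \ref{s2} contains the necessary facts about orbifolds and flat maps. In Section \ref{s3} we prove Theorem \ref{t5} and specialize it to semigroups. Theorems \ref{t1}, \ref{t2}, and \ref{t3} are proved in Section \ref{s4}, and Theorem \ref{t4} in Section \ref{s5}.

\section{Flatness and normalization}\label{s2}

All Riemann surfaces below are compact and connected, and all maps between them are holomorphic and non-constant. An \emph{orbifold} is a pair $(R,\nu)$, where $R$ is a Riemann surface and $\nu:R\to\N\cup\{\infty\}$ equals one outside a finite set. We agree that $1/\infty=0$, and that every $e\in\N$ divides $\infty$ with quotient $\infty$. The Euler characteristic of an orbifold is
\[
\chi(R,\nu)=\chi(R)-\sum_{z\in R}\Big(1-\frac1{\nu(z)}\Big).
\]
If it is negative, then it is at most $-1/42$. If it is zero, we call the orbifold \emph{Euclidean}. A Euclidean orbifold is either a torus with $\nu\equiv1$, or a sphere with one of the signatures
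\[
\{\infty,\infty\},\quad\{2,2,\infty\},\quad\{2,2,2,2\},\quad\{3,3,3\},\quad\{2,4,4\},\quad\{2,3,6\}.
\]
In particular, it has at most four points with $\nu>1$.

For a map $f:R'\to R$ we define the \emph{induced} function $f^*\nu$ on $R'$ by
\[
f^*\nu(z)=\frac{\nu(f(z))}{\gcd(\nu(f(z)),\deg_zf)}.
\]
The Riemann--Hurwitz formula gives
\[
\chi(R',f^*\nu)=\deg f\cdot\chi(R,\nu)-\sum_{z\in R'}\frac{\deg_zf-\gcd(\nu(f(z)),\deg_zf)}{\nu(f(z))}.
\]
We say that $f$ is a \emph{covering of $(R,\nu)$} if $\deg_zf$ divides $\nu(f(z))$ for all $z\in R'$. Thus, if $(R,\nu)$ is Euclidean, then
\begin{equation}\label{dich}
\chi(R',f^*\nu)=0\ \text{ if $f$ is a covering},\qquad \chi(R',f^*\nu)\leq-\tfrac1{42}\ \text{ otherwise}.
\end{equation}
A map is \emph{flat} if it is a covering of some Euclidean orbifold. We constantly use the following consequence of the chain rule: $f_1\circ f_2$ is a covering of $(R,\nu)$ if and only if $f_1$ is a covering of $(R,\nu)$ and $f_2$ is a covering of the orbifold induced by $f_1$. In particular, all compositional factors of a flat map are flat.

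Suppose that a rational function $A$ of degree at least two is a covering of a Euclidean orbifold $(\CP,\nu)$ and that $A^*\nu=\nu$. It is classical that $A$ is then special, and that it is a Latt\`es map if all values of $\nu$ are finite (see \cite{mil}).

\begin{lemma}\label{uniq}
A map of degree greater than $48$ is a covering of at most one Euclidean orbifold.
\end{lemma}

\begin{proof}
Let $f$ be a covering of degree $n$ of a Euclidean orbifold $(R,\nu)$, and let $z\in R$. The local degrees of $f$ over $z$ do not exceed $\nu(z)$, and at most four of them differ from $\nu(z)$. Hence
\[
0\leq\frac{|f^{-1}(z)|}{n}-\frac1{\nu(z)}\leq\frac4n<\frac1{12}.
\]
Distinct possible values of $1/\nu(z)$ differ by at least $1/12$, so $f$ determines $\nu(z)$.
\end{proof}

By the \emph{normalization} of a map $f:R'\to R$ we mean its Galois closure $\widetilde f:\widetilde R\to R$, and by the genus of the normalization we mean the genus of $\widetilde R$. The local degree of $\widetilde f$ at any point over $z\in R$ equals the least common multiple $\nu_f(z)$ of the local degrees of $f$ over $z$. Therefore $\chi(\widetilde R)=\deg\widetilde f\cdot\chi(R,\nu_f)$. The next lemma is standard (cf.\ \cite[Section 2]{tame}).

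\begin{lemma}\label{norm}
The normalization of a flat map has genus at most one. Conversely, a map of degree greater than $60$ whose normalization has genus at most one is flat.
\end{lemma}

\begin{proof}
If $f$ is a covering of a Euclidean orbifold $(R,\nu)$, then $\nu_f$ divides $\nu$, so $\chi(R,\nu_f)\geq0$. Conversely, $f$ is always a covering of $(R,\nu_f)$, and this orbifold is Euclidean if $\widetilde R$ is a torus. If $\widetilde R$ is a sphere, the Galois group is a finite M\"obius group of order greater than $60$, hence cyclic or dihedral. Then $\nu_f$ has signature $\{t,t\}$ or $\{2,2,t\}$, and it remains to replace $t$ by $\infty$.
\end{proof}

Now let $E$ be a component of the fiber product of maps $f$ and $\varphi$:
\begin{equation}\label{square}
\begin{CD}
E @>\varphi'>> R_1\\
@VVf'V @VVfV\\
R_2 @>\varphi>> R.
\end{CD}
\end{equation}
Equivalently, the diagram commutes and the function field of $E$ is the compositum of those of $R_1$ and $R_2$. By Abhyankar's lemma, for every $z\in E$ we have
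\begin{equation}\label{abh}
\deg_z(f\circ\varphi')=\operatorname{lcm}\big(\deg_{\varphi'(z)}f,\ \deg_{f'(z)}\varphi\big).
\end{equation}
In particular, $\deg_zf'$ and $\deg_z\varphi'$ are coprime. We need the following result of Pakovich (\cite[Theorem 3.1]{aol}, see also \cite[Theorem 3.3]{tame}).

\begin{theorem}\label{pak}
Suppose that in \eqref{square} we have $R=\CP$ and that $E$ is the only component of the fiber product. Then either the normalization of $f$ has genus at most one, or
\[
\chi(E)\leq\chi(R_2)(\deg f-1)-\frac{\deg\varphi}{42}.
\]
\end{theorem}

\begin{corollary}\label{seed}
Suppose that in \eqref{square} the surface $E$ has genus at most one and is the only component of the fiber product. If $\deg f>60$ and $\deg\varphi\geq84\deg f$, then $f$ is flat.
\end{corollary}

\begin{proof}
If $R$ is a torus, then so is $R_1$, and $f$ is unramified. Otherwise apply Theorem \ref{pak} and Lemma \ref{norm}.
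\end{proof}

The next lemma is proved by a count of the same type. It allows us to transfer flatness from one side of a square to the others, and it requires no irreducibility.

\begin{lemma}\label{transfer}
Suppose that in \eqref{square} the surface $E$ has genus at most one, $f$ is a covering of a Euclidean orbifold $(R,\nu)$, and $\deg f'>168\deg\varphi'$. Then $f\circ\varphi'=\varphi\circ f'$ is a covering of $(R,\nu)$.
\end{lemma}

\begin{proof}
Put $n=\deg f'$ and $\mu=\varphi^*\nu$. Call a point $z\in E$ exceptional if $f^*\nu(\varphi'(z))>1$. There are at most $4\deg\varphi'$ such points. At every other point, $\deg_{\varphi'(z)}f$ equals the value of $\nu$ at the image of $z$ in $R$, so \eqref{abh} gives $\deg_zf'=\mu(f'(z))$. Hence a point $y\in R_2$ has at most $n/\mu(y)$ non-exceptional preimages, and
\[
0\leq\chi(E)=n\chi(R_2)-\sum_{y\in R_2}\big(n-|f'^{-1}(y)|\big)\leq n\,\chi(R_2,\mu)+4\deg\varphi'.
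\]
It follows that $\chi(R_2,\mu)>-1/42$. By \eqref{dich}, the map $\varphi$ is a covering of $(R,\nu)$. By \eqref{abh}, so is $f\circ\varphi'$.
\end{proof}

\section{Components of genus zero or one}\label{s3}

\subsection{The grid of fiber products}

We keep the notation of Theorem \ref{t5} and regard $x$ and $y$ as functions on $C$. For $0\leq k\leq r$ and $0\leq l\leq s$, put
\[
x_k=A_{k+1}\circ\dots\circ A_r(x),\qquad y_l=B_{l+1}\circ\dots\circ B_s(y),\qquad F_{k,l}=\C(x_k,y_l),
\]
and let $C_{k,l}$ be the Riemann surface of the field $F_{k,l}$. Thus $C_{0,0}$ and $C_{r,s}$ are the desingularizations of $C_0$ and $C$, and every $C_{k,l}$ has genus at most one.

We view the pairs $(k,l)$ as vertices of a grid, with $k$ growing to the right and $l$ growing upwards. A rectangle $[k,k']\times[l,l']$ gives a diagram of the form \eqref{square} with $E=C_{k',l'}$ and $R=C_{k,l}$. We identify the sides of the rectangle with the maps of this diagram. For example, its \emph{left side} is the map $C_{k,l'}\to C_{k,l}$, its \emph{top side} is the map $C_{k',l'}\to C_{k,l'}$, and its \emph{diagonal} is the map $C_{k',l'}\to C_{k,l}$. The \emph{length} of a map is the binary logarithm of its degree. The degree of a field extension can only drop under base change. Hence the top side is not longer than the bottom side, and the right side is not longer than the left side.

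Set $\lambda=\log_2d$ and
\[
a(k,l)=\log_2[F_{k,l}:\C(x_k)],\qquad b(k,l)=\log_2[F_{k,l}:\C(y_l)],\qquad\delta=\min\{a,b\}.
\]
The length of a vertical side is the increment of $a$ along it, and the length of a horizontal side is the increment of $b$. At the origin, $a$ and $b$ are at most $\lambda$. A unit step to the right, from $(k-1,l)$ to $(k,l)$, does not increase $a$ and does not decrease $b$. Computing $[F_{k,l}:\C(x_{k-1})]$ in two ways, we see that it increases $b-a$ by $\log_2\deg A_k$. Likewise, a unit step up does not decrease $a$, does not increase $b$, and increases $a-b$ by $\log_2\deg B_l$. In particular, a unit step changes each of $a$, $b$, and $a-b$ by at most $\lambda$.

We define the \emph{defect} of a rectangle as the length of its bottom side minus the length of its top side. It also equals the length of the left side minus the length of the right side. The defect has the following properties.
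\begin{enumerate}[label=(D\arabic*)]
\item It is non-negative and additive under subdivision. It vanishes if and only if the fiber product of the left and bottom sides has only one component.
\item It does not exceed the value of $b$ at the bottom right corner, nor the value of $a$ at the top left corner.
\item If it is not zero, then it is at least $1/d$.
\end{enumerate}
The first two properties are clear. For the third, note that the defect of a unit square is $\log_2(e/e')$ with integers $1\leq e'\leq e\leq d$, and that $\log_2\frac d{d-1}\geq\frac1d$.

Put
\[
\tau=\lambda+8,\qquad\sigma=\tau+\lambda+7.
\]
We say that a map is \emph{long} if its length is at least $\tau$, that is, if its degree is at least $256d$.

\begin{lemma}\label{spread}
If the left side of a rectangle is a covering of a Euclidean orbifold and the right side is long, then the diagonal is a covering of the same orbifold. The same holds with the bottom and top sides in place of the left and right sides.
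\end{lemma}

\begin{proof}
Cut the rectangle into vertical strips of width one. The right side of each strip has degree at least $256d$, and its top side has degree at most $d$. By Lemma \ref{transfer}, the diagonal of the first strip is a covering. Hence its bottom side is a covering, and its right side is a covering of the induced Euclidean orbifold. We can therefore pass to the next strip and continue. The second statement is symmetric.
\end{proof}

\begin{lemma}\label{block}
Let $p=(k,l)$ be a vertex, and let $[k',k'']\times[l',l'']$ be a rectangle of zero defect with $k''\leq k$ and $l''\leq l$. Suppose that
\begin{equation}\label{survive}
b(k'',l)-b(k',l)\geq\sigma,\qquad a(k,l'')-a(k,l')\geq\sigma.
\end{equation}
Then the map $C_p\to C_{k',l'}$ is flat.
\end{lemma}

\begin{proof}
By \eqref{survive}, all sides of the rectangle have length at least $\sigma$. Choose $j\in[l',l'']$ so that the length of $f:C_{k',j}\to C_{k',l'}$ lies in $[\tau,\tau+\lambda]$. The rectangle $[k',k'']\times[l',j]$ has zero defect, and the degree of its bottom side is at least $2^7\deg f$. By Corollary \ref{seed}, the map $f$ is a covering of a Euclidean orbifold $(C_{k',l'},\nu)$. Now apply Lemma \ref{spread} successively to
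\[
[k',k'']\times[l',j],\quad [k',k'']\times[l',l''],\quad [k',k]\times[l',l''],\quad [k',k]\times[l',l],
\]
using in turn the left, bottom, left, and bottom side. From the second step on, this side is a covering of $(C_{k',l'},\nu)$ because the diagonal of the previous rectangle is. The opposite side is long: for the first two rectangles because their defect is zero, and for the last two by \eqref{survive}.
\end{proof}

\subsection{Proof of Theorem \ref{t5}}

Put $\omega=\sigma+\lambda$, let $m$ be the least integer greater than $7d\omega$, and set
\[
\theta=\lambda+2m\omega,\qquad M=3\theta.
\]
These numbers depend on $d$ only. They satisfy $\theta\geq\tau$ and
\begin{equation}\label{count}
M+2\lambda=6m\omega+5\lambda\leq7m\omega<m^2/d.
\end{equation}
We prove the theorem with $N=2^{M+2\lambda}$.

Call a vertex $p=(k,l)$ \emph{good}, with orbifold $(C_p,\nu)$, if there are $k^\circ\leq k$ and $l^\circ\leq l$ such that
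\[
a(k,l^\circ)\leq\theta,\qquad b(k^\circ,l)\leq\theta,
\]
and the maps $C_p\to C_{k,l^\circ}$ and $C_p\to C_{k^\circ,l}$ are coverings of Euclidean orbifolds, both of which induce $\nu$ on $C_p$.

\begin{lemma}\label{step}
Let $p$ be a good vertex with orbifold $(C_p,\nu)$, and let $p'$ be obtained from $p$ by a unit step to the right or up. If $\delta(p')\geq\theta+\tau$, then $C_{p'}\to C_p$ is a covering of $(C_p,\nu)$, and $p'$ is good with the induced orbifold.
\end{lemma}

\begin{proof}
By symmetry, assume that $p'=(k+1,l)$. Since $a(k+1,l^\circ)\leq a(k,l^\circ)\leq\theta$, the right side of $[k,k+1]\times[l^\circ,l]$ is long. By Lemma \ref{spread}, the diagonal is a covering of the given orbifold on $C_{k,l^\circ}$. Hence the top side $C_{p'}\to C_p$ is a covering of $(C_p,\nu)$, and the right side is a covering inducing the same orbifold on $C_{p'}$. Composing the top side with $C_p\to C_{k^\circ,l}$, we see that $p'$ is good with the same $k^\circ$ and $l^\circ$.
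\end{proof}

We join $p_0=(0,0)$ to $p_{r+s}=(r,s)$ by a path of unit steps as follows. The preferred direction at a vertex is to the right if $b\leq a$, and up otherwise. We move in the preferred direction whenever the grid allows it, and in the other direction if it does not. As long as all steps have been preferred ones, we have $|a-b|\leq\lambda$. Suppose that a preferred step is impossible, say $k=r$ and $b\leq a$. Then all the remaining steps go up, and $\delta=b$ never increases again. The other case is similar. Therefore,
\begin{equation}\label{bal}
\text{if }\ \delta(p_t)>\delta(p_{t-1}),\ \text{ then }\ |a-b|\leq\lambda\ \text{ at }\ p_0,\dots,p_t.
\end{equation}

\begin{lemma}\label{good}
Every vertex of the path at which $\delta\geq M$ is good.
\end{lemma}

\begin{proof}
Let $p=p_t=(k,l)$ be the first counterexample. Let $p_{t_0}$ be the last vertex before $p$ with $\delta<\theta+\tau$; it exists because $\delta(p_0)\leq\lambda$. If a vertex strictly between $p_{t_0}$ and $p$ had $\delta\geq M$, it would be good, and then $p$ would be good by Lemma \ref{step}. So $\delta<M$ at $p_{t_0},\dots,p_{t-1}$. In particular, $\delta$ increases at the last step, and \eqref{bal} gives
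\begin{equation}\label{bounds}
a,b\leq M+2\lambda\ \text{ at }\ p_{t_0},\dots,p_t,\qquad a,b\leq\theta+\tau+\lambda\ \text{ at }\ p_{t_0}.
\end{equation}

We have $a(k,0)\leq\lambda$ and $a(k,l)\geq\theta$. Since unit steps have length at most $\lambda$, we can choose $0=l_0<l_1<\dots<l_{2m}\leq l$ with
\[
\sigma\leq a(k,l_j)-a(k,l_{j-1})\leq\omega,\qquad1\leq j\leq2m.
\]
Then $a(k,l_j)\leq\theta$ for all $j$. Next, let $k_0$ be the first coordinate of $p_{t_0}$. By \eqref{bounds},
\[
b(k_0,l)+2m\omega\leq b(p_{t_0})+2m\omega\leq2\theta+\tau\leq M\leq b(k,l).
\]
So we can choose $k_0<k_1<\dots<k_{2m}\leq k$ with
\[
\sigma\leq b(k_i,l)-b(k_{i-1},l)\leq\omega,\qquad1\leq i\leq2m.
\]

Consider the vertex $q=(k_m,l_m)$. Its column contains one of the vertices $p_{t_0},\dots,p_t$. If $q$ lies below this vertex, then $a(q)\leq M+2\lambda$ by \eqref{bounds}. Otherwise $b(q)\leq M+2\lambda$. By (D2), one of the rectangles
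\[
[k_m,k_{2m}]\times[l_0,l_m],\qquad[k_0,k_m]\times[l_m,l_{2m}]
\]
has defect at most $M+2\lambda$. This rectangle consists of $m^2$ blocks $[k_{i-1},k_i]\times[l_{j-1},l_j]$. By (D1), (D3), and \eqref{count}, one of the blocks has zero defect. Let $(k',l')$ be its bottom left corner. By Lemma \ref{block}, the map $C_p\to C_{k',l'}$ is flat. Moreover, $a(k,l')\leq\theta$, and the map $C_p\to C_{k',l}$ is long.

The bounds \eqref{bounds} are symmetric in $a$ and $b$. Interchanging the two directions, we therefore obtain a vertex $(k'',l'')$ such that $C_p\to C_{k'',l''}$ is flat and $b(k'',l)\leq\theta$. The map $C_p\to C_{k'',l}$ is long because $b(p)\geq3\theta$.

Each of the two flat maps induces a Euclidean orbifold on $C_p$. Both maps factor through the long map $C_p\to C_{\max\{k',k''\},l}$, so by Lemma \ref{uniq} these orbifolds coincide. Thus $p$ is good with $l^\circ=l'$ and $k^\circ=k''$, a contradiction.
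\end{proof}

We can now finish the proof. If $\delta(r,s)<M$, the first alternative of the theorem holds. Otherwise, let $p_{t-1}$ be the last vertex of the path with $\delta<M$. By \eqref{bal}, both $a$ and $b$ are at most $M+2\lambda$ at $p_t$. By Lemma \ref{good}, the vertex $p_t$ is good. Applying Lemma \ref{step} to each of the subsequent steps, we conclude that $C_{r,s}\to C_{p_t}$ is flat. So the second alternative holds with $(k,l)=p_t$. \qed

\subsection{The case of semigroups}

When the functions $A_i$ are taken from a finite set, a flat map of large degree in Theorem \ref{t5} forces the existence of a special function.

\begin{corollary}\label{semi}
Let $S_1$ and $S_2$ be semigroups, and let $C_0\subset(\CP)^2$ be an irreducible curve that is neither vertical nor horizontal. Let $C$ range over the irreducible curves of genus at most one such that $(U,V)(C)=C_0$ for some $U\in S_1$ and $V\in S_2$.
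\begin{enumerate}[label=\arabic*)]
\item If $S_1$ contains no special functions, then $\min\{\deg_Cx,\deg_Cy\}$ is bounded.
\item If $S_1$ contains no Latt\`es maps, then $\gcd(\deg_Cx,\deg_Cy)$ is bounded.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $S_1=\langle\cA\rangle$, and write $U$ and $V$ as words in the generators. Choose $d$ bounding the degrees of all generators and of the coordinates on $C_0$, and let $N=N(d)$. Fix an integer $n$ with $n>|\cA|^6+6$ and $2^n>12N$.

Assume that $\min\{\deg_Cx,\deg_Cy\}$ is large in terms of $d$ and $n$. Let $(k,l)$ be given by Theorem \ref{t5}, so that $C_{r,s}\to C_{k,l}$ is a covering of a Euclidean orbifold $(C_{k,l},\nu)$. Since
\[
\deg_Cy\leq[F_{r,l}:\C(y_l)]\leq Nd^{\,r-k},
\]
the number $r-k$ is large. The positive integers $[F_{j,l}:\C(x_j)]$, $k\leq j\leq r$, are non-increasing and at most $N$. Hence they are constant on some interval $i\leq j\leq i+n$. For $W=A_{i+1}\circ\dots\circ A_{i+n}$ this means that
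\[
[F_{i+n,l}:F_{i,l}]=\deg W.
\]
Thus all roots of the equation $W(t)=x_i$ are conjugate to $x_{i+n}$ over $F_{i,l}$, and so lie in the Galois closure of $F_{i+n,l}/F_{i,l}$. The map $C_{i+n,l}\to C_{i,l}$ is flat, so this closure has genus at most one by Lemma \ref{norm}. Therefore the normalization of $W$ has genus at most one. By the same lemma, $W$ is a covering of a Euclidean orbifold $(\CP,\mu_0)$.

Put $\mu_j=(A_{i+1}\circ\dots\circ A_{i+j})^*\mu_0$. For $j\leq n-6$, the function $A_{i+j+1}\circ\dots\circ A_{i+j+6}$ is a covering of $(\CP,\mu_j)$ of degree at least $64$, so it determines $\mu_j$ by Lemma \ref{uniq}. By the choice of $n$, we have $\mu_j=\mu_{j'}$ for some $j<j'$. Hence the element $A_{i+j+1}\circ\dots\circ A_{i+j'}$ of $S_1$ is special. This proves 1).

To prove 2), suppose first that all values of $\nu$ are finite. Then the local degrees of $C_{i+n,l}\to C_{i,l}$ are at most $6$. As $x_i$ has degree at most $N$ on $C_{i,l}$, the local degrees of $W$ are at most $6N$. A point with $\mu_0=\infty$ would have at most two preimages under $W$, which is impossible since $\deg W>12N$. So all values of the $\mu_j$ are finite, and the special function found above is a Latt\`es map, contrary to the assumption.

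Thus there is a point $z\in C_{r,s}$ lying over a point with $\nu=\infty$. Let $f$ be either of the maps
\[
f_1:C_{r,s}\to C_{r,l},\qquad f_2:C_{r,s}\to C_{k,s}.
\]
It is a covering of an orbifold with signature $\{\infty,\infty\}$ or $\{2,2,\infty\}$. The fundamental group of this orbifold is infinite cyclic or infinite dihedral, and a loop around $f(z)$ generates a normal subgroup of index at most two. This subgroup has either one orbit or two orbits of equal size on a generic fiber of $f$, so $\deg f$ divides $2\deg_zf$. By \eqref{abh}, the numbers $\deg_zf_1$ and $\deg_zf_2$ are coprime, whence $\gcd(\deg f_1,\deg f_2)\leq2$. Finally,
\[
\deg_Cx=\deg f_1\cdot[F_{r,l}:\C(x_r)],\qquad\deg_Cy=\deg f_2\cdot[F_{k,s}:\C(y_s)],
\]
and the second factors are at most $N$. Hence $\gcd(\deg_Cx,\deg_Cy)\leq2N^2$.
\end{proof}

\section{Proofs of Theorem \ref{t1}, Theorem \ref{t2}, and Theorem \ref{t3}}\label{s4}

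\subsection{Heights}\label{heights}

Let $K\subset\C$ be a finitely generated field over which the generators, curves, and points under consideration are defined. An irreducible curve with infinitely many $K$-points is defined over $K$, and by the theorem of Faltings \cite{fa} its genus is at most one.

We use a height function $h:\mathbb P^1(\overline K)\to[0,\infty)$, namely the Weil height if $K$ is a number field, and the height constructed by Moriwaki \cite{mor} in general. It has the following standard properties.
\begin{enumerate}[label=(H\arabic*)]
\item There are only finitely many points of bounded height and bounded degree over $K$.
\item For every $A\in K(z)$, the difference $h(A(z))-\deg A\cdot h(z)$ is bounded.
\item On an irreducible curve in $(\mathbb P^1)^2$ defined over $K$ that is neither vertical nor horizontal, $h(y)\leq c'(h(x)+1)$ for some constant $c'$.
\end{enumerate}
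Let $c$ bound the absolute value of the difference in (H2) for all generators. Their degrees are at least two, so induction on the length of a word $U$ gives
\begin{equation}\label{tel}
|h(U(z))-\deg U\cdot h(z)|\leq c\,(\deg U-1).
\end{equation}
In particular, $h(z)\leq h(U(z))+c$. So only finitely many $K$-points can be sent to a given point by elements of a semigroup. Taking these points as the vertices of an automaton, we see that \emph{the words sending one given point to another form a regular language}.

\subsection{Construction of the automaton}

Let $n\geq2$, and let $C\subset(\CP)^n$ be an irreducible curve on which no coordinate is constant. We treat two situations together.
\begin{enumerate}[label=(\alph*)]
\item We are given semigroups $S_i=\langle\cA_i\rangle$ with generators of degree at most $d$, and $S_1$ contains no special functions. The set $\cG$ consists of the maps that act by an element of $\cA_i$ on the $i$th coordinate, for some $i$, and fix the other coordinates. A composition $(U_1,\dots,U_n)$ of elements of $\cG$ is called \emph{balanced} if $\deg U_i\leq d\cdot\deg U_j$ for all $i,j$.
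\item We are given a finite set $\cG$ of polarized maps. Their $i$th coordinates generate a semigroup $S_i$, and $S_1$ contains no Latt\`es maps. All compositions of elements of $\cG$ are called \emph{balanced}.
\end{enumerate}
Let $\cC$ be the set of irreducible curves that have infinitely many $K$-points and are mapped onto $C$ by some balanced composition.

\begin{lemma}\label{finite}
The set $\cC$ is finite.
\end{lemma}

\begin{proof}
Let $Z\in\cC$ be mapped onto $C$ by a balanced composition $(U_1,\dots,U_n)$. For $2\leq i\leq n$, denote by $Z_i$ and $C_i$ the projections of $Z$ and $C$ to the first and the $i$th coordinates. The curve $Z$ is a component of the one-dimensional set defined by the conditions $(x_1,x_i)\in Z_i$. So it is enough to show that there are finitely many possibilities for each $Z_i$.

The curve $Z_i$ is defined over $K$ and has genus at most one. Computing the degree of $Z_i\to C_i$ in two ways gives
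\[
\frac{\deg_{Z_i}x}{\deg_{Z_i}y}=\frac{\deg U_i}{\deg U_1}\cdot\frac{\deg_{C_i}x}{\deg_{C_i}y}.
\]
In case (a) this ratio is bounded away from $0$ and $\infty$, and in case (b) it is a fixed rational number. By the corresponding part of Corollary \ref{semi}, both $\deg_{Z_i}x$ and $\deg_{Z_i}y$ are bounded by an integer $D$ independent of $Z$.

For $j=1,\dots,2D^2+1$, choose a point $(j,\eta_j)\in Z_i$. The degree of $\eta_j$ over $K$ is at most $D$. Since $(U_1(j),U_i(\eta_j))\in C_i$, it follows from \eqref{tel} and (H3) that
\[
h(\eta_j)\leq c+\frac{h(U_i(\eta_j))}{\deg U_i}\leq c+c'\,\frac{\deg U_1\cdot(h(j)+c)+1}{\deg U_i},
\]
which is bounded. By (H1), there are finitely many possibilities for the points $(j,\eta_j)$. These points determine $Z_i$, because two distinct irreducible curves on which the coordinates have degree at most $D$ meet in at most $2D^2$ points.
\end{proof}

Consider the curve $C$ and the components of the curves $g^{-1}(Z)$, where $g\in\cG$ and $Z\in\cC$. Keep those that have only finitely many $K$-points, and let $\Pi_0$ be the set of all their $K$-points. By Lemma \ref{finite}, this set is finite.

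For a finite set $\Pi\supset\Pi_0$ of $K$-points, we define a directed graph $\Gamma(\Pi)$. Its vertices are the curve $C$, the curves in $\cC$, and the $K$-points that are sent into $\Pi$ by some composition, possibly empty, of elements of $\cG$. For $g\in\cG\cup\{\mathrm{id}\}$, we draw an edge with label $g$ from $Z$ to $Z'$ whenever $g(Z')\subset Z$. The label $\mathrm{id}$ is read as the empty word. The graph is finite by Lemma \ref{finite} and Section \ref{heights}. Clearly, the word read along a path from $C$ to $Z$ maps $Z$ into $C$. The following lemma is a converse.

\begin{lemma}\label{path}
Let $p$ be a $K$-point, and let $g_1,\dots,g_t\in\cG$ be such that $g_1\circ\dots\circ g_t(p)\in C$ and all compositions $g_1\circ\dots\circ g_j$, $j\leq t$, are balanced. Then the word $g_1\dots g_t$ can be read along a path in $\Gamma(\Pi)$ that starts at $C$ and ends either at $p$ or at a curve $Z\in\cC$ containing $p$.
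\end{lemma}

\begin{proof}
If $t=0$, then either $C\in\cC$, or $p\in\Pi_0$ and there is an edge from $C$ to $p$ with label $\mathrm{id}$. For $t>0$, apply the induction hypothesis to $g_t(p)$. If the resulting path ends at the point $g_t(p)$, then $p$ is also a vertex, and we add the edge with label $g_t$.

Otherwise the path ends at a curve $Z\in\cC$ containing $g_t(p)$. Let $Z'$ be a component of $g_t^{-1}(Z)$ through $p$. Since $g_t$ is finite and open, $Z'$ is a curve mapped onto $Z$. If $Z'$ has infinitely many $K$-points, then $Z'\in\cC$, and we continue the path to $Z'$. If not, then $p\in\Pi_0$, and we continue the path to $p$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{t3}]
Regular languages are closed under finite unions and intersections, so we may assume that $C$ is irreducible. By Section \ref{heights}, each coordinate that is constant on $C$ imposes a regular condition on $w$. We discard these coordinates. If at most one coordinate remains, there is no further condition. Otherwise we are in situation (b). By Lemma \ref{path}, we have $w(z)\in C$ if and only if $w$ is read along a path in $\Gamma(\Pi_0)$ from $C$ to a vertex containing $z$.
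\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The case $n=1$ is trivial. Otherwise, after renumbering, we are in situation (a). Let $\Pi$ be the union of $\Pi_0$, the point $z=(z_1,\dots,z_n)$, and the set of those $K$-points on curves from $\cC$ whose $i$th coordinate equals $z_i$ for some $i$. This set is finite because no coordinate is constant on a curve from $\cC$. We regard $\Gamma(\Pi)$ as an automaton with $n$ tapes, with initial vertex $C$ and terminal vertex $z$. Every tuple that it accepts sends $z$ to $C$.

Conversely, suppose that $(u_1,\dots,u_n)$ sends $z$ to $C$. Read the words $u_i$ from left to right, one letter at a time, by the following rule. At each step, select a word whose part already read has the least degree, and read its next letter; if it has no letters left, stop. This yields $g_1,\dots,g_t\in\cG$ such that all compositions $g_1\circ\dots\circ g_j$ are balanced.

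Let $p$ be the image of $z$ under the unread parts of the words. One of these parts is empty, so the $i$th coordinate of $p$ is $z_i$ for some $i$. Lemma \ref{path} gives a path from $C$ with label $g_1\dots g_t$. If it ends at a curve, then $p\in\Pi$, and we add an edge with label $\mathrm{id}$ leading to $p$. The unread letters can now be read along a path from $p$ to $z$ passing only through points. Thus the tuple is accepted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Clearly, 1) implies 2). If 3) holds, then
\[
U\circ P^{\circ k}\circ X=U\circ X\circ H^{\circ k}=V\circ Q^{\circ k}\circ Y,\qquad k\geq0.
\]
So 1) holds for $z_1=X(\xi)$ and $z_2=Y(\xi)$, where $\xi$ is any point with infinite orbit under $H$.

It remains to show that 2) fails if 3) does. We may assume that $S_1$ contains no special functions. Let $K$ be a finitely generated field, enlarged so that the generators are defined over it. Consider $\Gamma(\Pi_0)$ in situation (a), with $n=2$ and $C$ the diagonal.

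Suppose that a path from $C$ visits a curve $Z$ twice and reads a non-empty word between the visits. Then
\[
(U,V)(Z)=C,\qquad(P,Q)(Z)=Z
\]
for some $U,P\in S_1$ and $V,Q\in S_2$, where $P$ and $Q$ are not both the identity. Let $X,Y$ be the coordinate functions on the desingularization $R$ of $Z$, and let $H:R\to R$ be induced by $(P,Q)$. Then \eqref{rel} holds, and hence $\deg P=\deg H=\deg Q\geq2$. If $R$ were a torus, $P$ would be a Latt\`es map. So $R$ is a sphere and 3) holds, contrary to the assumption.

Now let $z_1,z_2\in\mathbb P^1(K)$, and let $u_1(z_1)=u_2(z_2)=\zeta$. Define $g_1,\dots,g_t$ and $p$ as in the proof of Theorem \ref{t2}, and take the path in $\Gamma(\Pi_0)$ given by Lemma \ref{path}. By the previous paragraph, this path reads at most $|\cC|$ letters before it either reaches a point or ends. Hence $(\zeta,\zeta)$ is the image, under a word of length at most $|\cC|$, of a point of one of two kinds: a vertex of $\Gamma(\Pi_0)$, or a point on a curve from $\cC$ with first coordinate $z_1$ or second coordinate $z_2$. The number of such images is bounded independently of $z_1$ and $z_2$.
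\end{proof}

\section{Proof of Theorem \ref{t4}}\label{s5}

\subsection{Normal forms}

We use the following facts from \cite{ber}. Regular languages are closed under Boolean operations, concatenation, and substitution of words for letters. Rational relations are closed under finite unions, concatenation, and intersection with products of regular languages. The projections of a rational relation are regular.

Let $K$, $h$, and $c$ be as in Section \ref{heights}. Call a $K$-point \emph{large} if its height is at least $c+1$, and \emph{small} otherwise. There are finitely many small points, and the generators send large points to large points. For a large point $\xi$, inequality \eqref{tel} gives
\begin{equation}\label{comp}
\deg U\leq h(U(\xi))\leq(h(\xi)+c)\deg U,\qquad U\in S.
\end{equation}

Let $\Xi$ be the finite set of large points that either equal $z$ or are images of small points of $S(z)$ under generators. We treat the elements of $\Xi$ as new letters, and assign to a word $w=u\xi\in\cA^*\Xi$ the value $[w]=u(\xi)$. These values are exactly the large points of $S(z)$, and by \eqref{comp} each is attained finitely many times. Order the alphabet $\cA\cup\Xi$. Let $L'\subset\cA^*\Xi$ consist of the lexicographically least word for each value. We claim that $L'$ is regular.

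No word in $\cA^*\Xi$ is a proper prefix of another. So a word lies in $\cA^*\Xi\setminus L'$ if and only if it can be written as $vw$, with $v\in\cA^*$ and $w\in\cA^*\Xi$, in such a way that $v([w])=v([w'])$ for some $w'\in\cA^*\Xi$ whose first letter precedes that of $w$.

Consider $\Gamma(\Pi_0)$ in situation (b), with $\cG=\{(A,A):A\in\cA\}$ and $C$ the diagonal. For a vertex $Z$, let $L_Z\subset\cA^*$ be the regular language read along the paths from $C$ to $Z$. By Lemma \ref{path}, the equality $v([w])=v([w'])$ holds if and only if $v\in L_Z$ and $([w],[w'])\in Z$ for some vertex $Z$.

The pairs $(w,w')$ with $([w],[w'])\in Z$ form a rational relation. Indeed, for each choice of the last letters this follows from Theorem \ref{t2} if $Z$ is a curve, and from Section \ref{heights} if $Z$ is a point. Imposing the condition on the first letters and projecting to $w$, we obtain a regular language $J_Z$. Therefore
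\[
\cA^*\Xi\setminus L'=\bigcup_ZL_ZJ_Z
\]
is regular, which proves the claim. To obtain $L$, replace each letter $\xi$ by a fixed word sending $z$ to $\xi$, and add one word for each small point of $S(z)$.

\subsection{Growth}

Assign degree one to the letters from $\Xi$. By \eqref{comp}, it suffices to estimate the number of words in $L'$ of degree at most $T$, and this is a standard Perron--Frobenius argument. Take a deterministic automaton for $L'$ in which every vertex lies on an accepting path. Letters from $\Xi$ do not occur on its cycles. Let $d$ be the largest degree of a generator.

Let $G$ be a strongly connected component containing an edge. There is a unique $\rho_G\geq0$ for which the matrix with entries $\sum_{e:\,i\to j}(\deg e)^{-\rho_G}$, indexed by the vertices of $G$, has spectral radius one. A positive eigenvector defines a Markov chain on $G$ in which a path of degree $D$ from a given vertex has probability $\asymp D^{-\rho_G}$. For each $j\geq0$, every infinite path has at least one, and at most boundedly many, initial segments with degree in $[d^j,d^{j+1})$. Hence the number of paths in $G$ with a given origin and with degree in this range is $\asymp d^{j\rho_G}$.

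Divide the accepting paths into finitely many types according to the edges they use between different components. Let $G_1,\dots,G_q$ be the components containing edges that are met by paths of a given type. A path in $G_i$ can be extended to any prescribed vertex of $G_i$ by boundedly many edges. So the number of paths of this type with degree at most $T$ lies between constant multiples of two sums of the form
\[
\sum_{j_1+\dots+j_q\leq\log_dT+O(1)}d^{\,j_1\rho_{G_1}+\dots+j_q\rho_{G_q}}.
\]
Such a sum is $\asymp(\log T)^q$ if all $\rho_{G_i}$ vanish. Otherwise it is $\asymp T^\rho(\log T)^{e-1}$, where $\rho$ is the largest of the $\rho_{G_i}$ and $e$ is the number of indices at which it is attained. Summing over the types completes the proof. \qed

\end{document}
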